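\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\begin{center}
{\large\bf Exact parametrizations of $9\times 9$ neutrino mixing with only independent
parameters in the inverse and linear seesaw scenarios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the inverse and linear seesaw scenarios, the nine neutrino masses and the 72 Euler angles and phases of the flavor mixing matrix are tied together by 42 and 36 real nonlinear equations, respectively. We solve these equations without any expansion. The inverse seesaw texture turns out to be equivalent to two sum rules, one linear and one cubic in the masses. Their general solution gives the entire $9\times 9$ mixing matrix in closed form. Its 27 independent inputs are {\it all nine physical masses}, a $3\times 3$ unitary matrix and six complex numbers. For both scenarios we also obtain exact formulas, with 27 and 33 independent parameters, whose inputs include the light masses and the full non-unitary mixing matrix of the light neutrinos. Consequences for the Jarlskog invariants and for mass-weighted nonagons are derived.
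\end{abstract}

\section{Introduction}

Neutrinos are massless in the standard model, and gauge-singlet fermions offer a simple way to make them massive. With three right-handed neutrinos $N$ and three further singlets $S$, an approximately conserved lepton number can keep the active neutrinos light even if the new states lie at the TeV scale. In the charged-lepton mass basis, the tree-level mass matrix of $(\nu,N,S)$ is
\begin{equation}
{\cal M}=\begin{pmatrix}0&M_{\rm D}&\varepsilon\\ M_{\rm D}^T&0&M_S\\
\varepsilon^T&M_S^T&\mu\end{pmatrix}={\cal U}D\,{\cal U}^T,
\qquad D={\rm diag}(m_1,\ldots,m_9),
\label{M}
\end{equation}
where ${\cal U}$ is unitary, $\mu=\mu^T$ and $m_i\geq0$. Two cases are of special interest:
\begin{itemize}
\item the {\it inverse} seesaw scenario, defined by $\varepsilon=0$ \cite{ISS};
\item the {\it linear} seesaw scenario, defined by $\mu=0$ \cite{LSS}.
\end{itemize}
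The weak interactions involve only the first three rows of ${\cal U}$. We denote this $3\times9$ matrix by $K=(U,R,R')$, where $U$ is the non-unitary Pontecorvo--Maki--Nakagawa--Sakata (PMNS) matrix.

Han and Xing \cite{HX} wrote ${\cal U}$ in terms of 36 angles and 36 phases (see also Ref.~\cite{Xing25}). They expressed the zero blocks of ${\cal M}$ as exact constraints on these parameters and the masses, and analyzed the constraints at leading order. There are 42 real constraints in the inverse case and 36 in the linear case, so a generic choice of angles, phases and masses belongs to neither scenario. The number of independent parameters is much smaller. Removing the unitary rotations of $N$ and $S$ and three charged-lepton phases leaves $48-21=27$ in the inverse case and $54-21=33$ in the linear case.

Earlier parametrizations by independent quantities are of two kinds. Those adapted to the two textures follow Casas and Ibarra \cite{CI} in solving the leading-order seesaw formula \cite{Forero,Arganda,Master,GCI,DFK}. Among them, Ref.~\cite{KT} takes the leading-order non-unitarity of $U$ as an input. Those of the second kind \cite{BF,Donini} are exact and accept physical masses as inputs, but they solve only $KDK^T=0$. Extended to six singlets, they describe the general 39-parameter seesaw and do not enforce the remaining zeros.

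Here we impose all the zeros exactly. Our main result is a closed formula for ${\cal U}$ in the inverse seesaw scenario in which all nine masses, including the three pseudo-Dirac splittings, can be prescribed. It covers every model with invertible $M_{\rm D}$ and $M_S$ and a non-degenerate spectrum. Our second result solves both textures exactly for a prescribed $U$ and prescribed light masses. To our knowledge neither has been given before.

Section 2 contains the main result and section 3 the second one. Section 4 deals with Jarlskog invariants and nonagons, and section 5 concludes. The appendices contain a factorization lemma, the case of a massless neutrino and the pseudo-Dirac limit.

\section{Parametrization of the inverse seesaw by its nine masses}

\subsection{Two sum rules}

For any $3\times9$ matrix $K$ with $KK^\dagger=I$, define
\begin{equation}
\Sigma_n=KD^nK^T,\qquad h=KD^2K^\dagger,\qquad L=KD^2-hK,\qquad
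g=LL^\dagger=KD^4K^\dagger-h^2 .
\end{equation}
{\it The pair $(K,D)$ comes from an inverse seesaw matrix with invertible $M_{\rm D}$ and $M_S$ if and only if $h$ and $g$ are invertible and}
\begin{equation}
\sum_{i=1}^9m_iK_{\alpha i}K_{\beta i}=0,\qquad
\sum_{i=1}^9m_i^3K_{\alpha i}K_{\beta i}=0
\qquad(\alpha,\beta=e,\mu,\tau).
\label{sum}
\end{equation}
The first rule is the exact seesaw formula of Ref.~\cite{HX}. The second replaces all the other constraints.

To prove necessity, set $\varepsilon=0$ in Eq.~(\ref{M}). Then $\Sigma_1=0$, and the first block row of ${\cal MM}^*={\cal U}D^2{\cal U}^\dagger$ is $(M_{\rm D}M_{\rm D}^\dagger,\,0,\,M_{\rm D}M_S^*)$. Multiplying this row by the first block column of ${\cal M}$ gives $\Sigma_3=0$. The same row yields
\begin{equation}
h=M_{\rm D}M_{\rm D}^\dagger,\qquad
g=(M_{\rm D}M_S^*)(M_{\rm D}M_S^*)^\dagger,\qquad
\Sigma_5=(M_{\rm D}M_S^*)\,\mu\,(M_{\rm D}M_S^*)^T ,
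\label{moments}
\end{equation}
so $h$ and $g$ are invertible.

To prove sufficiency, we proceed as in the block Lanczos method \cite{GU} and put
\begin{equation}
{\cal U}=\begin{pmatrix}K\\ (h^*)^{-1/2}K^*D\\ g^{-1/2}(KD^2-hK)\end{pmatrix}.
\label{full}
\end{equation}
Each block has orthonormal rows. Different blocks are orthogonal because $K(K^*D)^\dagger=\Sigma_1=0$, $LK^\dagger=0$ and $LDK^T=\Sigma_3-h\Sigma_1=0$. Hence ${\cal U}$ is unitary. The $\nu\nu$, $NN$ and $S\nu$ blocks of ${\cal U}D{\cal U}^T$ contain the factors $\Sigma_1$, $\Sigma_3^*$ and $LDK^T$, so they vanish. Since $KD^2L^\dagger=g$ and $LDL^T=\Sigma_5$, the other blocks are
\begin{equation}
M_{\rm D}=h^{1/2},\qquad M_S=(h^*)^{-1/2}(g^*)^{1/2},\qquad
\mu=g^{-1/2}\,\Sigma_5\,(g^*)^{-1/2}.
\label{blocks}
\end{equation}
This establishes the criterion.

The reconstruction is unique up to separate unitary rotations of $N$ and $S$. Indeed, the first block row of ${\cal MU}^*={\cal U}D$ forces the $N$ rows of ${\cal U}$ to span the row space of $K^*D$. The sterile rows therefore carry no independent physical parameters.

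If all masses are positive, $h$ is automatically invertible, and $g$ is invertible exactly when $\Sigma_5$ is. One direction follows from $\Sigma_5=LDL^T$. The other follows from Eq.~(\ref{blocks}) and $|\det{\cal M}|=|\det M_{\rm D}|^2|\det\mu|$.

\subsection{The general solution}

Let the nine masses be positive and distinct; a vanishing mass is treated in appendix B. Eq.~(\ref{sum}) says that the rows of $K$ span a projective plane lying on two quadrics in $\mathbb{CP}^8$. Casagrande \cite{Cas} identified the variety of such planes with a moduli space of rank-two bundles on the projective line, with a marked direction over each of nine points. That theorem suggests attaching one complex number $y_i$ to each neutrino. We borrow this idea, but our derivation does not rely on the theorem.

Define
\begin{equation}
x_i=m_i^2,\qquad \chi(x)=\prod_{i=1}^9(x-x_i),\qquad
{\cal V}_{(rt),i}=x_i^r\,y_i^t\quad(r,t=0,1,2).
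\end{equation}
We call $y=(y_1,\ldots,y_9)$ {\it admissible} if the $9\times9$ matrix ${\cal V}$ is invertible. Equivalently, no nonzero polynomial of degree at most two in each of $x$ and $y$ vanishes at all nine points $(x_i,y_i)$. For admissible $y$, the three polynomials
\begin{equation}
F_s(x,y)=x^3y^s-\sum_{i=1}^9\sum_{r,t=0}^2x_i^3y_i^s\,({\cal V}^{-1})_{i,(rt)}\,x^ry^t
\qquad(s=0,1,2)
\label{F}
\end{equation}
vanish at these nine points. Our parametrization is
\begin{equation}
\boxed{\;\widetilde K_{si}=\frac{\partial_yF_s(x_i,y_i)}{\sqrt{m_i\,\chi'(x_i)}},\qquad
K=Q\,\big(\widetilde K\widetilde K^\dagger\big)^{-1/2}\widetilde K\;}
\label{main}
\end{equation}
where $Q$ is a $3\times3$ unitary matrix. The signs of the nine scalar square roots are the unphysical signs of the Majorana fields. We shall prove three statements.
\begin{itemize}
\item[(a)] For every admissible $y$ and every $Q$, Eqs.~(\ref{full}), (\ref{blocks}) and (\ref{main}) give an inverse seesaw model whose masses are exactly $m_1,\ldots,m_9$.
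\item[(b)] Every inverse seesaw model with these masses and invertible $M_S$ is obtained in this way, up to rotations of $N$ and $S$.
\item[(c)] A common M\"obius transformation of the $y_i$ can be absorbed in $Q$. Up to such transformations, at most $2^9$ choices of $y$ lead to a given $K$.
\end{itemize}

To prove (a), equip the quadratics $f=f_0+f_1y+f_2y^2$ with the bilinear form of the discriminant,
\begin{equation}
\langle f,\tilde f\rangle=f_1\tilde f_1-2f_0\tilde f_2-2f_2\tilde f_0,\qquad
J_{st}\equiv\langle y^s,y^t\rangle,\qquad \det J=-4 .
\end{equation}
This form is invariant under the substitutions
\begin{equation}
f(y)\to(cy+d)^2f\Big(\frac{ay+b}{cy+d}\Big),\qquad ad-bc=1 .
\label{mob}
\end{equation}
Shifting a common zero to the origin shows that
\begin{equation}
f(y_0)=\tilde f(y_0)=0\quad\Longrightarrow\quad
\langle f,\tilde f\rangle=f'(y_0)\,\tilde f'(y_0).
\label{zero}
\end{equation}
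The matrix $\widetilde\Delta_{st}(x)=\langle F_s(x,\cdot),F_t(x,\cdot)\rangle$ is a polynomial of degree six with leading coefficient $J$. By Lagrange interpolation, $\sum_ip(x_i)/\chi'(x_i)$ equals the coefficient of $x^8$ for any polynomial $p$ of degree at most eight. Eq.~(\ref{zero}) then gives
\begin{equation}
\widetilde KD^{2k+1}\widetilde K^T
=\sum_{i=1}^9\frac{x_i^k\,\widetilde\Delta(x_i)}{\chi'(x_i)}
=\begin{cases}0&(k=0,1),\\ J&(k=2).\end{cases}
\label{lagrange}
\end{equation}
In particular $\widetilde K$ has rank three, so $K$ is well defined and $KK^\dagger=I$. Both sum rules hold and $\Sigma_5$ is invertible. Statement (a) follows from section 2.1.

Admissible choices exist for every spectrum. Split the neutrinos into three triples, and let $y_i$ equal $0$, $1$ and $-1$ on them. A polynomial of degree at most two in each variable that vanishes at the nine points must vanish on the three lines $y=0,\pm1$, and hence is zero. Thus $\det{\cal V}$ is a nonzero polynomial in $y$, and almost every $y$ is admissible.

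This choice also gives a simple example. Let $\chi_a$ be the monic cubic whose roots are the $x_i$ of triple $a$. Up to row operations, $\widetilde K$ is
\begin{equation}
\widetilde K_{ai}=\frac{\sigma_{ab}\,\chi_a(x_i)}{\sqrt{m_i\chi'(x_i)}}
\quad(i\in\text{triple }b),\qquad
\sigma=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
\end{equation}

\subsection{Completeness and parameter counting}

To prove (b), take such a model, denote the columns of its $K$ by $k_i$, and define
\begin{equation}
\Delta(x)=\chi(x)\sum_{i=1}^9\frac{m_i\,k_ik_i^T}{x-x_i}
=\chi(x)\Big(\frac{\Sigma_1}{x}+\frac{\Sigma_3}{x^2}+\frac{\Sigma_5}{x^3}+\cdots\Big),
\label{Delta}
\end{equation}
where the expansion holds at large $x$. By section 2.1, this symmetric polynomial matrix has degree six and the invertible leading coefficient $\Sigma_5$. Its nine values $\Delta(x_i)=m_i\chi'(x_i)k_ik_i^T$ have rank at most one. Appendix A shows that they then have rank exactly one, and that
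\begin{equation}
\Delta(x)=P(x)\,\Sigma_5\,P(x)^T,\qquad \det P=\chi ,
\end{equation}
for a monic cubic matrix polynomial $P$. All invertible complex symmetric $3\times3$ matrices are congruent, so $\Sigma_5=CJC^T$ for some invertible $C$. Put
\begin{equation}
\Phi=PC,\qquad G_\alpha(x,y)=\sum_{s=0}^2\Phi_{\alpha s}(x)\,y^s,
\qquad\text{so that}\qquad \langle G_\alpha,G_\beta\rangle=\Delta_{\alpha\beta}.
\end{equation}

The zeros of $\det\Phi$ are simple, so $\Phi(x_i)$ has rank two. The quadratics $G_\alpha(x_i,\cdot)$ therefore span a two-dimensional space on which the bilinear form has rank one. This space is the orthogonal complement of a nonzero $f$ with $\langle f,f\rangle=0$. Such an $f$ has a double root $y_i$, possibly at infinity. By absorbing a substitution (\ref{mob}) in $C$, we can make all nine roots finite.

Since $\langle(y-y_i)^2,\tilde f\rangle=-2\tilde f(y_i)$, we obtain $G_\alpha(x_i,y_i)=0$. Eq.~(\ref{zero}) now gives, for a suitable sign of each root,
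\begin{equation}
K_{\alpha i}=\frac{\partial_yG_\alpha(x_i,y_i)}{\sqrt{m_i\chi'(x_i)}} .
\end{equation}

It remains to check admissibility. Suppose that $\sum_{s=0}^2p_s(x)y^s$ vanishes at the nine points, with $\deg p_s\leq2$. The row vector $p=(p_0,p_1,p_2)$ then lies in the row space of $\Phi$ at each $x_i$. Hence $p\,{\rm adj}\,\Phi$, where adj denotes the adjugate, has nine zeros. Its degree is at most eight, so $p=0$ and $y$ is admissible.

The polynomials $C^{-1}G$ have the leading terms $x^3y^s$ and vanish at the nine points, so they equal the $F_s$. Thus $K=C\widetilde K$, and $KK^\dagger=I$ forces $C=Q(\widetilde K\widetilde K^\dagger)^{-1/2}$ with unitary $Q$. This proves (b).

For (c), observe that a substitution (\ref{mob}) moves a zero of $f$ by a M\"obius map and preserves the derivative at that zero. It therefore preserves the row space of $\widetilde K$, which is the first assertion.

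Next, any $y$ that leads to a given $K$ provides a cubic $\Phi$ with $\Phi J\Phi^T=\Delta$, and the row space of $\Phi(x_i)$ determines $y_i$. The left kernel vector $v_i$ of $\Phi(x_i)$ obeys
\begin{equation}
\Delta(x_i)v_i=0,\qquad v_i^T\Delta'(x_i)v_i=0 .
\label{null}
\end{equation}
By appendix A, exactly two directions do so for each $i$. If $\Phi$ and $\widehat\Phi$ share all nine directions, then $({\rm adj}\,\Phi)\widehat\Phi$ has degree nine and vanishes at every $x_i$. Hence $O=\Phi^{-1}\widehat\Phi$ is constant and $OJO^T=J$. Because ${\rm O}(3,\mathbb C)=\{\pm1\}\times{\rm PSL}(2,\mathbb C)$, the matrix $O$ is a substitution (\ref{mob}) up to sign. This proves (c).

An admissible $y$ takes at least three distinct values, and three such values can be fixed by a M\"obius map. Six complex numbers remain. Three phases of $Q$ are absorbed by the charged leptons, so there are $9+12+6=27$ real parameters and no continuous redundancy.

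If the light block of $\widetilde K=(\widetilde U,\widetilde R,\widetilde R')$ is invertible, Eq.~(\ref{main}) can be rewritten as
\begin{equation}
\Theta=\widetilde U^{-1}(\widetilde R,\widetilde R'),\qquad
U=V_0\,(I+\Theta\Theta^\dagger)^{-1/2},\qquad (R,R')=U\Theta .
\label{theta}
\end{equation}
The free unitary matrix $V_0$, which replaces $Q$, is the unitary factor in the polar decomposition of the PMNS matrix. Appendix C shows that generic $y_i$ describe the usual pseudo-Dirac regime when the masses are chosen accordingly.

\section{Exact seesaw formulas with the light sector as input}

We now prescribe $U$ and $D_\nu={\rm diag}(m_1,m_2,m_3)$ in either scenario. Equal or vanishing masses are allowed. Let $V$ consist of the first three columns of ${\cal U}$, with blocks $U$, $V_N$ and $V_S$ from top to bottom. The conditions on $V$ are $V^\dagger V=I$ and ${\cal M}V^*=VD_\nu$. The latter reads
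\begin{align}
M_{\rm D}V_N^*+\varepsilon V_S^*&=UD_\nu,\label{e1}\\
M_{\rm D}^TU^*+M_SV_S^*&=V_ND_\nu,\label{e2}\\
\varepsilon^TU^*+M_S^TV_N^*+\mu V_S^*&=V_SD_\nu .\label{e3}
\end{align}
We assume that $U$ and $V_S$ are invertible, which is justified in section 3.3. A rotation of $S$ makes $V_S$ positive definite. The condition $V^\dagger V=I$ then becomes
\begin{equation}
V_S=(I-H-T)^{1/2},\qquad H\equiv U^\dagger U,\qquad T\equiv V_N^\dagger V_N,\qquad H+T<I .
\label{VS}
\end{equation}

\subsection{The inverse seesaw scenario}

Let $\varepsilon=0$ and let $M_{\rm D}$ be invertible. Introduce $Z=-M_{\rm D}^TU^*$. Multiplying Eq.~(\ref{e1}) by $U^\dagger$ gives $Z^TV_N^*=-HD_\nu$, or
\begin{equation}
V_N^\dagger=-D_\nu H^*Z^{-1}.
\label{VNi}
\end{equation}
Eq.~(\ref{e2}) determines $M_S$. After multiplication by $V_S$, Eq.~(\ref{e3}) becomes
\[
-HD_\nu+D_\nu T^*+V_S\,\mu\,V_S^*=(I-H-T)D_\nu .
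\]
We arrive at
\begin{align}
M_{\rm D}^T&=-Z(U^*)^{-1},\nonumber\\
M_S&=(Z+V_ND_\nu)(V_S^*)^{-1},\nonumber\\
\mu&=V_S^{-1}\big(D_\nu-TD_\nu-D_\nu T^*\big)(V_S^*)^{-1}.
\label{ISS}
\end{align}
This $\mu$ is automatically symmetric, and every step is reversible. Hence any $D_\nu$ and any invertible $U$ and $Z$ with $H+T<I$ give an exact solution, and all solutions under our assumptions arise in this way.

A rotation $W_N$ of $N$ acts as $Z\to W_NZ$, so it is fixed uniquely by taking $Z$ positive definite. After the charged-lepton phases are removed, $(U,D_\nu,Z)$ contain $15+3+9=27$ parameters.

\subsection{The linear seesaw scenario}

Let $\mu=0$ and let $M_S$ be invertible. This time introduce
\[
Z=M_SV_S^*,\qquad \Gamma=V_N^\dagger Z,\qquad X=U^\dagger\varepsilon V_S^* .
\]
Eq.~(\ref{e2}) determines $M_{\rm D}$. Eqs.~(\ref{e1}) and (\ref{e3}), multiplied by $U^\dagger$ and $V_S$ respectively, become
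\begin{equation}
X=HD_\nu-D_\nu T^*+\Gamma^T,\qquad X^T+\Gamma^T=(I-H-T)D_\nu .
\end{equation}
When $X$ is eliminated, the nonlinear term $TD_\nu$ cancels. What remains is the linear equation $\Gamma+\Gamma^T=D_\nu-HD_\nu-D_\nu H^*$. Its general solution gives
\begin{equation}
V_N^\dagger=\Big(\frac12D_\nu-D_\nu H^*+\Omega\Big)Z^{-1},\qquad \Omega^T=-\Omega ,
\label{VNl}
\end{equation}
and consequently
\begin{align}
M_{\rm D}^T&=(V_ND_\nu-Z)(U^*)^{-1},\nonumber\\
M_S&=Z(V_S^*)^{-1},\nonumber\\
\varepsilon&=(U^\dagger)^{-1}\Big(\frac12D_\nu-\Omega-D_\nu T^*\Big)(V_S^*)^{-1}.
\label{LSS}
\end{align}
Again every step is reversible, the only restriction is $H+T<I$, and $Z$ can be taken positive definite. The inputs $(U,D_\nu,Z,\Omega)$ contain $15+3+9+6=33$ parameters. The matrix $\Omega$ is the exact counterpart of the free antisymmetric matrix known from leading-order treatments \cite{Forero,Master}.

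As a check, keep only the first order in $D_\nu$ and $\Omega$. The familiar seesaw expressions
\[
M_{\rm D}(M_S^T)^{-1}\mu M_S^{-1}M_{\rm D}^T
\qquad\text{and}\qquad
-\varepsilon M_S^{-1}M_{\rm D}^T-(\varepsilon M_S^{-1}M_{\rm D}^T)^T,
\]
evaluated with Eqs.~(\ref{ISS}) and (\ref{LSS}) respectively, both become $(U^\dagger)^{-1}D_\nu(U^*)^{-1}$. This tends to $UD_\nu U^T$ in the unitary limit.

\subsection{Range of validity and the heavy states}

Let $m_*=\max(m_1,m_2,m_3)$. Let $s_{\rm D}$ and $s_{\rm st}$ be the smallest singular values of $M_{\rm D}$ and of the $6\times6$ sterile block of ${\cal M}$. For a unit vector $u$, Eq.~(\ref{M}) implies
\begin{align}
\|{\cal M}u^*\|&\leq m_* &&\text{if $u$ lies in the column space of $V$},\nonumber\\
\|{\cal M}u^*\|&\geq s_{\rm D} &&\text{if $u$ has no $S$ component},\nonumber\\
\|{\cal M}u^*\|&\geq s_{\rm st} &&\text{if $u$ has no $\nu$ component}.
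\end{align}
So $U$, $V_S$, $M_{\rm D}$ and $M_S$ are all invertible whenever $m_*<\min(s_{\rm D},s_{\rm st})$, and our formulas cover every such model.

The second inequality holds on a six-dimensional space. By the min-max principle, six masses are at least $s_{\rm D}$. The three prescribed states are therefore the lightest ones whenever $m_*<s_{\rm D}$.

To complete the mixing matrix, put
\begin{equation}
Y=\begin{pmatrix}V_N\\V_S\end{pmatrix}U^{-1},\qquad
B=\begin{pmatrix}-Y^\dagger\\ I\end{pmatrix}(I+YY^\dagger)^{-1/2}.
\end{equation}
The matrix $(V,B)$ is unitary and $B^\dagger{\cal M}V^*=0$. Hence ${\cal U}=(V,BW_6)$, where $W_6$ is the unitary matrix in the Takagi decomposition $B^\dagger{\cal M}B^*=W_6\,{\rm diag}(m_4,\ldots,m_9)W_6^T$.

The heavy mass scales can still be chosen in advance. Instead of making $Z$ positive definite, use the rotation of $N$ to write
\begin{equation}
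Z={\rm diag}(M_1,M_2,M_3)\,W\,[H^*(I-H^*)]^{1/2}
\end{equation}
with $W$ unitary. Let ${\cal M}_0$ be the mass matrix obtained for $D_\nu=\Omega=0$. Its blocks satisfy $M_{\rm D}^TM_{\rm D}^*+M_SM_S^\dagger={\rm diag}(M_j^2)$, so it describes three Dirac fermions with masses $M_j$. By Weyl's inequality, the actual heavy masses lie pairwise within $\|{\cal M}-{\cal M}_0\|$ of the $M_j$.

\section{Jarlskog invariants and mass-weighted nonagons}

\subsection{The Jarlskog invariants}

Ref.~\cite{HX} gave approximate expressions for the nine invariants ${\cal J}^{ij}_{\alpha\beta}={\rm Im}(U_{\alpha i}U_{\beta j}U_{\alpha j}^*U_{\beta i}^*)$ and for the unitarity nonagons, in terms of angles and phases still subject to the texture constraints. We can now say what these constraints imply.

Take any invertible $U$ with $U^\dagger U<I$ and any $D_\nu$, and scale $Z$ by a large factor. Then $T\to0$ and $s_{\rm D}\to\infty$ in both scenarios, so the conditions of section 3 are eventually met. Thus {\it every such $U$ occurs exactly, with any light masses, in both scenarios}. The textures by themselves impose no further relation among the Jarlskog invariants, the light masses and the deviations $I-UU^\dagger$. This is the exact form of the leading-order freedom used in Ref.~\cite{KT}.

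When the nine masses of an inverse seesaw are fixed, Eq.~(\ref{theta}) expresses the invariants exactly through independent parameters. The six heavy sides of a unitarity nonagon add up to
\begin{equation}
\sum_{i=4}^9K_{\alpha i}K_{\beta i}^*
=\big[V_0\,\Theta\Theta^\dagger(I+\Theta\Theta^\dagger)^{-1}V_0^\dagger\big]_{\alpha\beta}.
\end{equation}

\subsection{The mass-weighted nonagons}

The heavy states do distinguish the two scenarios. The nonagons with sides $m_iK_{\alpha i}K_{\beta i}$ close in both. Those with sides $m_i^3K_{\alpha i}K_{\beta i}$ always close in the inverse case. In the linear case, the $\nu\nu$ block of ${\cal MM}^*{\cal M}$ gives instead
\begin{equation}
\Sigma_3=M_{\rm D}M_S^*\varepsilon^T+(M_{\rm D}M_S^*\varepsilon^T)^T ,
\end{equation}
which is generically nonzero.

In the inverse case we may combine the two sum rules to eliminate any one neutrino $k$. This leaves the closed octagons $\sum_{i\neq k}m_i(m_i^2-m_k^2)K_{\alpha i}K_{\beta i}=0$. Taking $\alpha=\beta$, we obtain for every flavor and every $i\neq k$
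\begin{equation}
m_i\,|m_i^2-m_k^2|\,|K_{\alpha i}|^2\leq
\sum_{j\neq i,k}m_j\,|m_j^2-m_k^2|\,|K_{\alpha j}|^2 .
\end{equation}
These exact tests of the inverse seesaw texture involve only masses and moduli of mixing matrix elements.

\section{Concluding remarks}

We have replaced the constrained 72-parameter description of the $9\times9$ mixing matrix by exact solutions of the constraints. For the inverse seesaw, Eqs.~(\ref{full}), (\ref{blocks}) and (\ref{main}) give the whole mixing matrix and the mass terms from nine freely chosen masses and 18 further real parameters. For both scenarios, Eqs.~(\ref{ISS}) and (\ref{LSS}) give the mass terms from the light masses and the non-unitary PMNS matrix, with the minimal number of additional parameters.

All these statements concern the tree-level matrix (\ref{M}). We claim completeness only for invertible $M_{\rm D}$ and $M_S$, and exactly degenerate spectra are treated only in section 3. In the linear scenario the exact heavy masses are outputs of a $6\times6$ diagonalization, and we have not found a formula that accepts all nine masses as inputs.

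\appendix
\numberwithin{equation}{section}

\section{Factorization of $\Delta(x)$}

{\it Let $\Delta(x)$ be a symmetric $3\times3$ polynomial matrix of degree $2n$ with an invertible leading coefficient $\Delta_\infty$. Suppose that it has rank at most one at $3n$ distinct points $x_i$. Then the rank is exactly one at each $x_i$, and Eq.~(\ref{null}) has exactly two solutions up to scale. Moreover, $\Delta=P\Delta_\infty P^T$ for a monic $P$ of degree $n$ with $\det P=\prod_i(x-x_i)$.}

The proof extracts linear factors, a standard method for matrix polynomials \cite{GLR}. The case $n=0$ is trivial, so let $n\geq1$.

Each $x_i$ is at least a double zero of $\det\Delta$, whose degree is $6n$. All these zeros are therefore exactly double. Rank zero would give a triple zero, so the kernel ${\cal N}_i$ of $\Delta(x_i)$ is two-dimensional. In a basis where $\Delta(x_i)={\rm diag}(1,0,0)$,
\begin{equation}
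\det\Delta(x)=(x-x_i)^2\det\big[\Delta'(x_i)|_{{\cal N}_i}\big]+{\cal O}\big((x-x_i)^3\big).
\end{equation}
The quadratic form $v^T\Delta'(x_i)v$ is thus non-degenerate on ${\cal N}_i$. It has exactly two null directions, and they span ${\cal N}_i$.

The spaces ${\cal N}_i$ cannot all coincide. Otherwise some $\Delta(x)v$ with $v\neq0$ would have degree $2n$ and $3n$ zeros. Label the points so that ${\cal N}_1\neq{\cal N}_2$, and choose a null vector $v_3\in{\cal N}_3$. Modulo $v_3$, the images of ${\cal N}_1$ and ${\cal N}_2$ are both nonzero and together span a two-dimensional space. Each is spanned by images of null vectors. We can therefore choose null vectors $v_1\in{\cal N}_1$ and $v_2\in{\cal N}_2$ such that $v_1,v_2,v_3$ form a basis.

Define $A$ by $A^Tv_i=x_iv_i$ for $i=1,2,3$, and put $\Delta_1=(x-A)^{-1}\Delta\,(x-A^T)^{-1}$. Then
\begin{equation}
v_i^T\Delta_1(x)v_j=\frac{v_i^T\Delta(x)v_j}{(x-x_i)(x-x_j)} .
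\end{equation}
For $i\neq j$ the numerator vanishes at both $x_i$ and $x_j$. For $i=j$ it has a double zero by Eq.~(\ref{null}). So $\Delta_1$ is a symmetric polynomial matrix of degree $2n-2$. Its leading coefficient is $\Delta_\infty$, and it has rank one at the remaining $3n-3$ points. Induction gives $\Delta_1=P_1\Delta_\infty P_1^T$, and $P=(x-A)P_1$ has the required properties.

\section{The inverse seesaw with a massless neutrino}

Let $M_{\rm D}$ and $M_S$ be invertible. Label the massless state by $i=1$, and let the other masses be positive and distinct. Since ${\rm rank}\,{\cal M}=6+{\rm rank}\,\mu$, Eq.~(\ref{moments}) shows that $\Sigma_5$ has rank two.

Define $\Delta$ by Eq.~(\ref{Delta}) with $\chi$ replaced by $\chi_0=\prod_{i=2}^9(x-x_i)$. It has degree five, and rank at most one at eight points. Its determinant has degree at most 15 and eight double zeros, so it vanishes identically. Its adjugate is symmetric, has rank one and degree ten, and is divisible by $\chi_0$. Hence
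\[
{\rm adj}\,\Delta=\gamma\,\chi_0\,rr^T,\qquad \Delta r=0,
\]
where $\gamma$ is a polynomial and $r$ is a polynomial vector whose components have no common zero.

A constant $r$ would annihilate $k_2,\ldots,k_9$ and make $h$ singular. So $r$ is linear and $\gamma$ is constant. An invertible row operation $K=C\widetilde K$ brings $r$ to $(x,-1,0)^T$. After a rescaling of the third row, the transformed $\Delta$ is
\begin{equation}
\widetilde\Delta=\begin{pmatrix}u&xu&v\\ xu&x^2u&xv\\ v&xv&w\end{pmatrix},
\qquad v^2-uw=\chi_0 ,
\label{uvw}
\end{equation}
where $u$, $v$ and $w$ have degrees at most 3, 4 and 5.

Conversely, any such triple defines columns $\tilde k_i$ for $i\geq2$, up to sign, through $\widetilde\Delta(x_i)=m_i\chi_0'(x_i)\tilde k_i\tilde k_i^T$. Choose $\tilde k_1$ freely and normalize the rows as in Eq.~(\ref{main}). Lagrange interpolation at eight points gives both sum rules. The matrix $h$ is invertible because $\widetilde\Delta$ has no constant kernel vector.

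The matrix $g$ is singular exactly when $a^T\widetilde KD^2=b^T\widetilde K$ for some $a\neq0$ and some $b$. Multiplying by $D^3\widetilde K^T$ puts $a$ in the kernel of the $x^5$ coefficient of $\widetilde\Delta$, so we may take $a=(1,0,0)^T$. The columns $i\geq2$ then force $b=(0,1,0)^T$, and the first column requires $\widetilde K_{21}=0$. Therefore Eq.~(\ref{uvw}), together with any first column having $\widetilde K_{21}\neq0$, gives all the solutions.

When $u$ has three distinct roots $\xi_a$ different from the $x_i$, row operations make $u$ monic and reduce $v$ modulo $u$. The solution then reads
\begin{equation}
\tilde k_i=\frac{\big(u(x_i),\;x_iu(x_i),\;v(x_i)\big)^T}{\sqrt{m_i\,u(x_i)\,\chi_0'(x_i)}}
\quad(i\geq2),\qquad u(x)=\prod_{a=1}^3(x-\xi_a),
\end{equation}
where $v$ is the polynomial of degree at most two with $v(\xi_a)=\pm\sqrt{\chi_0(\xi_a)}$. The six complex parameters are now the $\xi_a$ and the entries of $\tilde k_1$. The triple $(u,v,w)$ is the classical description of a hyperelliptic Jacobian \cite{Mumford}, whose relation to pairs of quadrics was established by Reid \cite{Reid}.

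\section{The pseudo-Dirac limit}

Let the heavy masses be $M_j\pm\delta_j/2$ with distinct $M_j$, and call their parameters $y_{j\pm}$. We send the light masses and the splittings $\delta_j$ to zero at fixed ratios and fixed $y$. Assume that $y_1,y_2,y_3$ are distinct, that $y_{j+}\neq y_{j-}$, and that the quadratics
\begin{equation}
\varphi_j(y)=\frac{(y-y_{j+})(y-y_{j-})}{y_{j+}-y_{j-}},\qquad
\langle\varphi_j,\varphi_j\rangle=1,
\end{equation}
are linearly independent. Let $\ell_a(y)$ and $\lambda_j(x)$ be the quadratics with $\ell_a(y_b)=\delta_{ab}$ and $\lambda_j(M_k^2)=\delta_{jk}$.

A polynomial of degrees at most three in $x$ and two in $y$ vanishes at the three light points exactly when it has the form $\sum_{a=1}^3(x-x_a)q_a(x)\ell_a(y)$ with $\deg q_a\leq2$. The six heavy conditions on the $q_a$ stay independent in the limit. Their solutions thus have a basis tending to $q_a=\lambda_j(x)\varphi_j(y_a)$, that is, to the polynomials $x\lambda_j(x)\varphi_j(y)$. The $x^3$ coefficients of these are independent, so $y$ is admissible near the limit.

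With $\pi(x)=\prod_{a=1}^3(x-x_a)$, define
\begin{equation}
{\cal E}_{jb}=\frac{1}{\sqrt{\pi'(x_b)}}\sum_{a=1}^3(x_b-x_a)\,\varphi_j(y_a)\,\ell_a'(y_b).
\end{equation}
This matrix depends on the light masses only through their ratios. The argument of Eq.~(\ref{lagrange}), applied to three points, gives $({\cal EE}^T)_{jk}=\langle\varphi_j,\varphi_k\rangle$.

Multiply row $j$ of $\widetilde K$ in the above basis by $M_j^2\prod_{k\neq j}(M_j^2-M_k^2)$. Up to column signs, its leading entries are ${\cal E}_{jb}/\sqrt{m_b}$ in the light columns, $(1,{\rm i})/\sqrt{2\delta_j}$ in the columns $j\pm$, and zero elsewhere. The two sets of heavy columns of $\Theta$ therefore tend to
\begin{equation}
\Theta_+=D_\nu^{1/2}\,{\cal E}^{-1}\,{\rm diag}(2\delta_j)^{-1/2},\qquad
\Theta_-={\rm i}\,\Theta_+ .
\end{equation}
With $R_+=U\Theta_+$, this is equivalent to
\begin{equation}
UD_\nu U^T=2R_+\,\hat\mu\,R_+^T,\qquad
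\hat\mu_{jk}=\sqrt{\delta_j\delta_k}\,\langle\varphi_j,\varphi_k\rangle ,
\end{equation}
together with a choice of the complex orthogonal matrix that this relation leaves free. We recover the familiar leading-order structure, with the splittings on the diagonal of $\hat\mu$ and active-sterile mixing of order $\sqrt{m_a/\delta_j}$.

\end{document}
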